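\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sel}{\mathcal S^\sharp}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Multiple nonlinear twists of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small Kaczorowski and Perelli continued to $\CC^N$ the twist of $N$ functions of the extended Selberg class by one monomial with positive exponents and weight $1$. We obtain the continuation, and the exact polar divisor, for every positive linear combination of monomials with non-negative exponents and weights at most $1$. Unlike in one variable, positivity cannot be dropped. We also treat a monomial with arbitrary non-zero real exponents. If $N\ge2$ and the degrees are at most $2$, the twist is meromorphic for every coefficient if and only if the weight is at most $1$. The bound $1$ is sharp for all $L$-functions, but the equivalence fails in degree $3$.}

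\section{Introduction}

Let
\[
F_\nu(s)=\sum_{n=1}^\infty \frac{a_\nu(n)}{n^s}\qquad(\nu=1,\dots,N)
\]
belong to the extended Selberg class $\Sel$, with degrees $d_\nu>0$, conductors $q_\nu$ and internal shifts $\theta_\nu$. These invariants and the sets $\Spec(F_\nu)$ are defined in Section 2. Put $a(\bn)=\prod a_\nu(n_\nu)$, $\bn^{\bk}=\prod n_\nu^{\kappa_\nu}$ and $e(x)=e^{2\pi ix}$. A \emph{phase} is a finite sum
\[
f(\bn)=\sum_j\alpha_j\bn^{\bk_j}
\]
with real $\alpha_j\neq0$ and distinct non-zero $\bk_j\in\RR^N$. The \emph{multiple nonlinear twist}
\[
\bF(\bs;f)=\sum_{\bn\in\mathbb N^N}\frac{a(\bn)}{\bn^{\bs}}\,e(-f(\bn))
\]
converges absolutely on $\CC_1^N=\{\bs:\Re s_\nu>1\text{ for all }\nu\}$. We define the \emph{weight} of $\bn^{\bk}$ by
\[
\wt(\bk)=\sum_{\nu=1}^N d_\nu\max(\kappa_\nu,0).
\]

For $N=1$, Kaczorowski and Perelli \cite{KP05,KP16} showed that the twist is meromorphic on $\CC$ whenever all weights are at most $1$. For $N\ge2$ they treated in \cite{KP26} the multiple standard twist, where $f=\alpha\bn^{\bk}$, all $\kappa_\nu>0$ and $\wt(\bk)=1$. It is entire unless $\alpha$ lies in a certain spectrum, in which case its poles are the hyperplanes
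\[
H_\ell^*=\Big\{\bs:\sum_{\nu=1}^N d_\nu s_\nu=\frac{d+1}2-\ell-i\theta\Big\}\qquad(\ell=0,1,\dots).
\]
Here $d=\sum d_\nu$ and $\theta=\sum d_\nu\theta_\nu$. We extend this result to phases with any number of terms and to other exponents, and we show where it stops being true.

Call $f$ \emph{admissible} if all $\bk_j$ lie in $[0,\infty)^N$ and have weight at most $1$. An admissible phase is \emph{homogeneous} if all weights equal $1$, and \emph{positive} if all $\alpha_j>0$. It is \emph{connected} if the variables cannot be split into two non-empty groups so that each monomial involves only one group. We always write
\[
\phi(x)=f(x_1^{d_1},\dots,x_N^{d_N}).
\]
For positive homogeneous $f$ let
\[
\Spec(\bF,f)=\Big\{\inf_{x\in(0,\infty)^N}\frac{y_1x_1+\dots+y_Nx_N}{\phi(x)}:\ y_\nu\in\Spec(F_\nu)\Big\},
\]
and let $\Spec(\bF,f)=\emptyset$ if $f$ is not homogeneous.

\begin{theorem}\label{T1}
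Let $N\ge2$, let $f$ be admissible, positive and connected, and let $\alpha>0$.

{\rm(i)} If $\alpha\notin\Spec(\bF,f)$, then $\bF(\bs;\alpha f)$ is entire.

{\rm(ii)} If $\alpha\in\Spec(\bF,f)$, then $\bF(\bs;\alpha f)$ is meromorphic on $\CC^N$, with a simple pole along every $H_\ell^*$ and no other pole. The residue along $H^*_\ell$, with respect to $\sum d_\nu s_\nu$, is
\begin{equation}\label{res}
\sum_v W_{v,\ell}(s_1,\dots,s_{N-1})\prod_{\nu<N}(v_\nu/v_N)^{-d_\nu s_\nu}.
\end{equation}
Here $W_{v,\ell}$ is a polynomial of degree $2\ell$, and $v$ runs over the finitely many rays in $(0,\infty)^N$ with $\alpha\nabla\phi(v)\in\prod\Spec(F_\nu)$.
\end{theorem}

For a monomial of weight $1$, the arithmetic-geometric mean inequality shows that the spectrum consists of the numbers $\prod(n_\nu/(q_\nu\kappa_\nu^{d_\nu}))^{\kappa_\nu}$ with $a(\bn)\ne0$. We thus recover Theorem 1 of \cite{KP26} and the non-vanishing in its Theorem 2. In general the spectrum need not be discrete. For $F_1=F_2=\zeta$ and $f=n_1+2\sqrt{n_1n_2}$, it consists of the positive roots of $\alpha^2=(m_1-\alpha)m_2$ with $m_1,m_2\in\mathbb N$, and these accumulate at every positive integer.

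The twist by a disconnected phase is a product of twists in fewer variables. Together with the case $N=1$, this gives the following.

\begin{cor}\label{C1}
For every admissible positive phase $f$, the twist $\bF(\bs;f)$ is meromorphic on $\CC^N$.
\end{cor}

The case $N=1$ suggests that the signs of the $\alpha_j$ should not matter. This turns out to be false. Let $Z(F)$ be the set $\pm\Spec(F)$, with $0$ adjoined if $F$ has a pole, and let $\Delta=\{v\in[0,\infty)^N:\sum v_\nu=1\}$. Given $v\in\Delta$, put $I=\{\nu:v_\nu>0\}$, and let $\phi_I$ be the sum of the terms of $\phi$ of weight $1$ that involve only variables from $I$. We call $v$ \emph{resonant} if $\partial_\nu\phi_I(v)\in Z(F_\nu)$ for all $\nu\in I$.

\begin{theorem}\label{T2}
{\rm(i)} If $f$ is admissible and has no resonant point, then $\bF(\bs;f)$ is entire.

{\rm(ii)} Let $N\ge2$ and let $f$ be admissible, homogeneous and connected. If $N=2$, or if no boundary point of $\Delta$ is resonant, then $\bF(\bs;f)$ is meromorphic on $\CC^N$, with poles only on hyperplanes parallel to $H_0^*$.

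{\rm(iii)} For any $F_1,F_2$ there is an admissible phase $f$ with three terms such that $\bF(\bs;f)$ has no meromorphic continuation to $\CC^2$.
\end{theorem}

In (ii) there may be poles to the right of $H_0^*$; see Section 4.

We now return to monomials and let the exponents be arbitrary. For $\bk\in(\RR\setminus\{0\})^N$, let $\mathcal M(\bk)$ be the set of $\alpha>0$ for which $\bF(\bs;\alpha\bn^{\bk})$ is meromorphic on $\CC^N$.

\begin{theorem}\label{T3}
{\rm(i)} If $\wt(\bk)\le1$, then $\mathcal M(\bk)=(0,\infty)$.

{\rm(ii)} If $\wt(\bk)>1$, $N\ge2$ and all $d_\nu\le2$, then $\mathcal M(\bk)$ is meagre.

{\rm(iii)} For any $N\geq1$ and any degrees, $\mathcal M(\bk)$ is meagre if $1<\wt(\bk)<1+\max\kappa_\nu$ or if $\max\kappa_\nu>1$.
\end{theorem}

The meagre set can be dense: for $F_1=F_2=\zeta$ and $\bk=(1,1)$ it contains the positive rationals. By (iii), the bound $1$ for the weight cannot be raised for any choice of the $F_\nu$. The last theorem shows that (ii) does not extend to degree $3$.

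\begin{theorem}\label{T4}
There is an entire $F_1\in\Sel$ of degree $3$ with the following property. If $N\ge1$, the functions $F_2,\dots,F_N$ are entire, all $\kappa_\nu>0$ and
\[
\frac12<\kappa_1<1-\sum_{\nu\ge2}d_\nu\kappa_\nu,
\]
then $\bF(\bs;\alpha\bn^{\bk})$ is entire for every $\alpha>0$, although $\wt(\bk)>3/2$.
\end{theorem}

We do not know whether Theorem \ref{T3}(ii) holds for automorphic $L$-functions of all degrees, or whether Corollary \ref{C1} extends to sums of monomials with negative exponents.

The proof in \cite{KP26} rests on a single Mellin--Barnes integral, which is tied to one monomial. We use instead a local summation formula of Voronoi type, together with the concavity of $\phi$. Related smoothed one-variable statements appear in \cite{KP16} and in Oliver \cite[Lemma 2.1]{Ol}. For lattice sums with a smooth convex homogeneous phase, see \cite{DGLR}; our phases are singular on the boundary of $\Delta$, and this is the main difficulty. Twists of weight greater than $1$ in one variable, and their duality, are studied in \cite{KP11,KP16b}. The construction for Theorem \ref{T4} is in the spirit of the summation formulae with dense nodes of Kulikov, Nazarov and Sodin \cite{KNS}.

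\section{Definitions and lemmas}

A Dirichlet series $F(s)=\sum a(n)n^{-s}\not\equiv0$ lies in $\Sel$ if it converges absolutely for $\sigma=\Re s>1$, some $(s-1)^mF(s)$ is entire of finite order, and
\[
F(s)=\gamma_F(s)\overline F(1-s),\qquad
\gamma_F(s)=\omega Q^{1-2s}\prod_{j=1}^r\frac{\Gamma(\lambda_j(1-s)+\overline{\mu_j})}{\Gamma(\lambda_js+\mu_j)}.
\]
Here $\overline F(s)=\overline{F(\bar s)}$, $|\omega|=1$, $Q,\lambda_j>0$ and $\Re\mu_j\ge0$. Such a function has polynomial growth in vertical strips. One sets
\[
d_F=2\sum\lambda_j,\qquad q_F=(2\pi)^{d_F}Q^2\prod\lambda_j^{2\lambda_j},\qquad \theta_F=\frac2{d_F}\sum\Im\mu_j .
\]
If $d_F>0$, then $d_F\ge1$; see \cite{KP99}. We also write
\[
\rho_F=\frac{d_F+1}2-id_F\theta_F,\qquad \eta_m=d_F\Big(\frac m{q_F}\Big)^{1/d_F},\qquad \Spec(F)=\{\eta_m:a(m)\neq0\}.
\]

Throughout, $A$ is arbitrarily large, and bounds for $k$-th derivatives are meant for every fixed $k$. Estimates are locally uniform in $\bs$. The Mellin transform is $\tilde h(z)=\int_0^\infty h(x)x^{z-1}dx$.

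\begin{lem}\label{parts}
Let $g$ be smooth and supported in an interval of length $O(R)$, with $g^{(k)}\ll R^{-k}$. Let $\Psi$ be real, and suppose that $R|\Psi'|\gg T\ge1$ and $\Psi^{(k)}\ll R^{1-k}|\Psi'|$ $(k\ge2)$ on the support of $g$. Then $\int g\,e(\Psi)\,dx\ll RT^{-A}$.
\end{lem}

\begin{proof}
Integration by parts replaces $g$ by a constant times $(g/\Psi')'$. This satisfies the bounds for $g$ with an extra factor $T^{-1}$.
\end{proof}

\begin{lem}\label{sum}
Let $F\in\Sel$, $d_F>0$ and $y\in\RR$. Choose $\delta>0$ with $(y-2\delta,y+2\delta)\cap Z(F)\subset\{y\}$. There is a smooth function $b_y$ on $(0,\infty)$ such that
\begin{equation}\label{vor}
\sum_n a(n)g(n^{1/d_F})e(-\psi(n^{1/d_F}))=\int g(x)b_y(x)e(yx-\psi(x))\,dx+O(R^{-A})
\end{equation}
whenever $R\ge1$, $g$ is supported in $x\asymp R$, $g^{(k)}\ll R^{-k}$, and $\psi$ is real with $|\psi'-y|\le\delta$ and $\psi^{(k)}\ll R^{1-k}$ $(k\geq2)$ on the support of $g$.

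If $y\notin Z(F)$, then $b_y=0$. The function $b_0$ is $x^{d_F-1}$ times a polynomial in $\log x$. For $y\in\pm\Spec(F)$ there is a termwise differentiable expansion
\begin{equation}\label{symbol}
b_y(x)\sim\sum_{\ell\ge0}c_\ell(y)x^{\rho_F-1-\ell}\quad(x\to\infty),\qquad c_0(y)\ne0.
\end{equation}
\end{lem}

\begin{proof}
Put $h=g\,e(-\psi)$ and $\rho=\rho_F$. Since $(x\,d/dx)^kh\ll R^k$, we have $\tilde h(z)\ll R^{\Re z}(1+|z|/R)^{-A}$ in vertical strips. The sum in \eqref{vor} equals $\frac1{2\pi i}\int_{(2d_F)}F(z/d_F)\tilde h(z)dz$. Move the line to $\Re z=-L$, with $L$ a large integer. The residue at $z=d_F$ is $\int hb_0$, with $b_0$ as described.

On the new line, Stirling's formula (compare \cite[Lemma 1]{KP26}) gives
\[
\gamma_F(z/d_F)=(2\pi\eta_1)^z\sum_\pm\sum_{\ell<L}c_\ell^\pm\,\Gamma(\rho-\ell-z)e^{\pm\frac{\pi i}2(\rho-\ell-z)}+O\big((1+|z|)^{d_F/2}\big),
\]
where the $c_\ell^\pm$ depend only on $F$ and $c_0^\pm\ne0$. Apply the functional equation and expand $\overline F$. The error term contributes $O(R^{d_F/2+1-L})$. For $\Re u>0$ we have
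\[
\frac1{2\pi i}\int_{(-L)}\Gamma(\rho-\ell-z)u^{z-\rho+\ell}\,\tilde h(z)\,dz=\int h(x)x^{\rho-\ell-1}e^{-ux}dx,
\]
and by dominated convergence this persists for $u=\mp2\pi i\eta_m$. So the main terms contribute
\[
\sum_{m\ge1}\frac{\overline{a(m)}}m\sum_\pm\sum_{\ell<L}c_\ell^\pm\int h(x)(2\pi\eta_mx)^{\rho-\ell}e(\pm\eta_mx)\frac{dx}x .
\]

For $\eta\in Z(F)\setminus\{y\}$ we have $|\eta-\psi'|\gg1+|\eta|$. By Lemma \ref{parts}, the terms of frequency $\eta$ are $O((R(1+|\eta|))^{-A})$. This includes the polar term if $y\ne0$. Only the frequency $y$ remains. For $y\in\pm\Spec(F)$, Borel's lemma provides a function $b_y$, independent of $L$, with the resulting expansion \eqref{symbol}. Since $L$ is arbitrary, \eqref{vor} follows.
\end{proof}

Take $y\in\Spec(F)$, $\psi(x)=yx$ and $g(x)=W(x/R)(x/R)^{1-\rho_F}$, where $W\ge0$ is a bump function supported near $1$. Then \eqref{vor} is asymptotic to a non-zero multiple of $R^{\rho_F}$. This has two consequences:
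\begin{align}
&\text{$F$ has abscissa of absolute convergence greater than $1/2$;}\label{abs}\\
&\text{the ratio of consecutive $n$ with $a(n)\ne0$ tends to $1$.}\label{gaps}
\end{align}

\begin{lem}\label{stat}
Let $\Psi$ be real analytic near $0\in\RR^n$, with $\Psi(0)=0$ and $\nabla\Psi(0)=0$. There is an integer $M\geq1$ such that, for smooth $g$ supported near $0$,
\[
\int g(u)e(-t\Psi(u))\,du\sim\sum_{m\ge0}\sum_{0\le k<n}c_{m,k}(g)\,t^{-m/M}\log^kt\qquad(t\to\infty).
\]
If $0$ is non-degenerate and is the only critical point in the support of $g$, the expansion is $\sum_\ell t^{-n/2-\ell}(D_\ell g)(0)$, with differential operators $D_\ell$ of order exactly $2\ell$. Each coefficient and remainder is bounded in terms of finitely many derivatives of $g$.
\end{lem}

\begin{proof}
See \cite[Chapters 6 and 7]{AGV} and \cite[Theorem 7.7.5]{Ho}.
\end{proof}

\begin{lem}\label{pick}
Let $p(\tau)=\prod_\nu(\tau+\xi_\nu)^{\lambda_\nu}$, where $\xi_\nu\ge\xi>0$, $\lambda_\nu\ge0$ and $0<\sum\lambda_\nu\le1$. Put $c=1$ if $\sum\lambda_\nu=1$, and $c=0$ otherwise. Then $p'(0)\ge c$ and
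\[
|p^{(k)}(0)|\le k!\,\xi^{1-k}(p'(0)-c)\qquad(k\ge2).
\]
\end{lem}

\begin{proof}
The function $p$ maps the upper half-plane to itself and is real on $(-\xi,\infty)$. Also $p(\tau)/\tau\to c$ at infinity. Nevanlinna's representation \cite[Chapter II]{Do} gives $p'(\tau)=c+\int_{[\xi,\infty)}(u+\tau)^{-2}d\mu(u)$ with a positive measure $\mu$. Now differentiate.
\end{proof}

The last lemma is a category argument of the kind introduced by Osgood.

\begin{lem}\label{baire}
Let $J_0$ be an open interval, and let $\Phi(\bs,u)$ be continuous on $\CC_1^N\times J_0$ and holomorphic in $\bs$. Let $\Omega\supset\CC_1^N$ be a domain. Suppose that $\Phi_\varphi(\bs)=\int\Phi(\bs,u)\varphi(u)du$ extends holomorphically to $\Omega$ for every $\varphi\in C_c^\infty(J_0)$. Suppose also that $\Phi(\cdot,u)$ extends meromorphically to $\Omega$ for a non-meagre set of $u$. Then for every non-empty open $U\subset\Omega$ there are a ball $U'\subset U$ and an open interval $J\subset J_0$ such that
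\[
\Phi_\varphi(\bs)\ll\|\varphi\|_1\qquad(\bs\in U',\ \varphi\in C_c^\infty(J)).
\]
\end{lem}

\begin{proof}
Fix a ball $B$, with rational centre and radius, whose closure lies in $\CC_1^N$. Let $V\subset\Omega$ run over the connected finite unions of rational balls that contain $B$ and meet $U$. For $M\in\mathbb N$, let $E_{V,M}$ be the set of $u$ such that $\Phi(\cdot,u)|_B$ extends to a holomorphic function on $V$ bounded by $M$. By Vitali's theorem, $E_{V,M}$ is closed in $J_0$ and the extension depends continuously on $u\in E_{V,M}$.

The complement of a polar set is connected and dense. Hence the countably many sets $E_{V,M}$ cover the given non-meagre set, and one of them contains an interval $J$. For $\varphi\in C_c^\infty(J)$, the integral defining $\Phi_\varphi$ then represents it on all of $V$. Take $U'\subset U\cap V$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We absorb $\alpha$ into $f$. Put $x_\nu=n_\nu^{1/d_\nu}$, $z_\nu=d_\nu s_\nu$ and $r=\sum x_\nu$. Then $\phi(x)=\sum\alpha_jx^{\lambda_j}$ with $\lambda_{j\nu}=d_\nu\kappa_{j\nu}$. The first step applies to every admissible phase.

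Let $v\in\Delta$ have support $I$, and write $\lambda_j(I)=\sum_{\nu\in I}\lambda_{j\nu}$. Split
\[
\phi=\phi_I+\psi_I+\phi^0
\]
according as $\lambda_j(I)=1$, $0<\lambda_j(I)<1$ or $\lambda_j(I)=0$. For $\nu\in I$ put $y_\nu=\partial_\nu\phi_I(v)$, and let $b_\nu,\delta_\nu$ be given by Lemma \ref{sum} for $F_\nu$ and $y_\nu$.

Each term of $\psi_I$ either has degree less than $1$ or involves a variable outside $I$. It is therefore $o(r)$ as $r\to\infty$ and $x/r\to v$. So $v$ has a neighbourhood $U_v$ in $\Delta$ such that, for $x/r\in U_v$ and large $r$,
\begin{equation}\label{near}
x_\nu\asymp r,\qquad|\partial_\nu\phi-y_\nu|\le\delta_\nu,\qquad\partial_\nu^k\phi\ll r^{1-k}\qquad(\nu\in I).
\end{equation}

Cover $\Delta$ by finitely many $U_v$, and take a subordinate smooth partition of unity $\sum\chi_v=1$. Take also a smooth dyadic partition $\sum_RW(r/R)=1$ on $r\ge1$. On $\CC_1^N$ we have $\bF(\bs;f)=\sum_v\sum_RS_v(R)$, with the finite sums
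\[
S_v(R)=\sum_{\bn}a(\bn)x^{-z}\chi_v(x/r)W(r/R)e(-\phi(x)).
\]
Apply Lemma \ref{sum} to each $\nu\in I$ in turn. The remaining sums and integrals multiply each error by a fixed power of $R$. Hence, up to $O(R^{-A})$, the sum $S_v(R)$ equals
\begin{equation}\label{local}
\sum_{(n_\mu)_{\mu\notin I}}e(-\phi^0)\prod_{\mu\notin I}a_\mu(n_\mu)\int x^{-z}\chi_v(x/r)W(r/R)e(-\Psi(x))\prod_{\nu\in I}b_\nu(x_\nu)\,dx_\nu,
\end{equation}
where
\[
\Psi=\phi_I+\psi_I-\sum_{\nu\in I}y_\nu x_\nu.
\]
Entire terms of size $O(R^{-A})$ sum over $R$ to an entire function; we call them negligible. If $v$ is not resonant, then some $b_\nu$ vanishes, so $S_v(R)$ is negligible.

\smallskip
Now let $f$ be positive and connected. Suppose that $\psi_I\ne0$, and put $D=\sum_{\nu\in I}v_\nu\partial_\nu$. On a line $x+\tau v$, each term of $\phi_I+\psi_I$ has the form $C_jp_j(\tau)$. Here $C_j>0$, and $p_j$ is as in Lemma \ref{pick}, with $\xi_\nu=x_\nu/v_\nu\asymp R$ and constant $c_j\in\{0,1\}$. For the terms of $\phi_I$ we have $C_j=\alpha_jv^{\lambda_j}$, so Euler's identity gives $\sum y_\nu v_\nu=\phi_I(v)=\sum C_jc_j$. Therefore
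\begin{equation}\label{DPsi}
D\Psi=\sum_jC_j(p_j'(0)-c_j)\ge D\psi_I>0,\qquad D^k\Psi\ll R^{1-k}D\Psi .
\end{equation}
In \eqref{local} we have $x_\mu\ge1$ for $\mu\notin I$. Hence $D\psi_I\gg R^{\eta-1}$, where $\eta$ is the least positive $\lambda_{j\nu}$. Lemma \ref{parts}, applied on the lines parallel to $v$, shows that $S_v(R)$ is negligible.

Since $f$ is connected, $\psi_I\neq0$ at every boundary point of $\Delta$. If $f$ is not homogeneous, then $\psi_I\ne0$ at interior points too, and the twist is entire.

\smallskip
From now on $f$ is homogeneous. We have
\[
\sum_{\mu,\nu}t_\mu t_\nu\,x_\mu x_\nu\,\partial_\mu\partial_\nu\phi=-\frac12\sum_j\alpha_jx^{\lambda_j}\sum_{\mu,\nu}\lambda_{j\mu}\lambda_{j\nu}(t_\mu-t_\nu)^2 .
\]
So $\phi$ is concave, and by connectedness its Hessian at $x$ has kernel $\RR x$.

For $y\in(0,\infty)^N$, the maximum of $\phi(x)/(y\cdot x)$ on $\Delta$ is attained in the interior. Indeed, at a boundary point we may replace the zero coordinates by $\eps$. Since $\psi_I\ne0$, this increases $\phi$ by $\gg\eps^c$ for some $c<1$, and increases $y\cdot x$ by only $O(\eps)$. By concavity and homogeneity, the maximum equals $1$ if and only if $\nabla\phi(v)=y$ for some interior $v$. As all $\partial_\nu\phi$ are positive, an interior resonant point exists exactly when the original $\alpha$ lies in $\Spec(\bF,f)$. This proves (i).

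Next, $U_v$ contains no interior resonant point $v'\ne v$. For such a point, \eqref{near} and the choice of $\delta_\nu$ would give $\partial_\nu\Psi(v')=0$ for all $\nu\in I$. If $v$ is on the boundary, this contradicts \eqref{DPsi}. If $v$ is interior, then both $v$ and $v'$ maximize $\Psi$, which is strictly concave in the interior of $\Delta$. It follows that there are finitely many interior resonant points, that each of them is one of the chosen $v$, and that $\chi_v=1$ near it.

Fix such a $v$. Use the coordinates $x_\nu=t(v_\nu/v_N)e^{u_\nu}$ with $u_N=0$, and put $z'=(z_1,\dots,z_{N-1})$. Then $\Psi=t\Psi_0(u)$ with $\Psi_0(0)=0$, and $u=0$ is the only critical point of $\Psi_0$. It is non-degenerate. For large $\Re\sum z_\nu$ we may sum \eqref{local} over $R$. Up to an entire function, the result is
\begin{equation}\label{radial}
\prod_{\nu<N}(v_\nu/v_N)^{-z_\nu}\int_1^\infty t^{-\sum z_\nu}\int\chi(u)e^{-z'\cdot u}\prod_{\nu=1}^N x_\nu b_\nu(x_\nu)\,e(-t\Psi_0(u))\,du\,\frac{dt}t,
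\end{equation}
where $\chi\in C_c^\infty(\RR^{N-1})$ equals $1$ near $0$.

We have $\sum\rho_{F_\nu}-\frac{N-1}2=\frac{d+1}2-i\theta$. By \eqref{symbol} and Lemma \ref{stat}, the inner integral therefore has the expansion
\[
\sum_{\ell\ge0}W_{v,\ell}\,t^{\frac{d+1}2-i\theta-\ell},
\]
with polynomials $W_{v,\ell}$ in $z'$. The operator $D_\ell$, acting on $e^{-z'\cdot u}$ times the leading terms of the $b_\nu$, gives a polynomial of degree exactly $2\ell$. All other contributions to $W_{v,\ell}$ have smaller degree. Integrating in $t$ gives the continuation to $\CC^N$, with at most simple poles along the $H_\ell^*$ and with the residues \eqref{res}.

Finally, $s_1,\dots,s_{N-1}$ are coordinates on $H_\ell^*$, and different $v$ give different exponentials in \eqref{res}. These are linearly independent over the polynomials, so no residue vanishes identically. \qed

\section{Proof of Theorem \ref{T2}}

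Part (i) was proved just after \eqref{local}.

For (ii), first let $N=2$ and, say, $v=(1,0)$. Then
\[
\Psi=\psi_I=x_1\sum\alpha_j(x_2/x_1)^{\lambda_{j2}}
\]
is a non-empty sum with distinct exponents in $(0,1)$. Let $\lambda$ be the least of them. If $U_v$ is small, then $|\partial_1\Psi|\asymp(x_2/x_1)^\lambda\gg R^{-\lambda}$ and $\partial_1^k\Psi\ll R^{1-k}|\partial_1\Psi|$. So $S_v(R)$ is negligible by Lemma \ref{parts}.

Under either hypothesis, only interior points $v$ remain. Each contributes an integral \eqref{radial}, where $\chi$ has small support, $\Psi_0$ is real analytic, $\Psi_0(0)=0$ and $\nabla\Psi_0(0)=0$. By Lemmas \ref{sum} and \ref{stat}, the inner integral has an expansion in functions $t^{c-m/M}\log^kt$, with coefficients entire in $z'$. Integration in $t$ proves (ii).

As an example, take $\phi=y_1x_1+y_2x_2+\eps(x_1^{1/3}-x_2^{1/3})^3$, with $y_\nu\in\Spec(F_\nu)$ and small $\eps>0$. The only interior resonant point is $(\frac12,\frac12)$, and $\Psi_0$ has a triple zero there. The factor $t^{-1/2}$ becomes $t^{-1/3}$, giving a pole along $d_1s_1+d_2s_2=\frac d2+\frac23-i\theta$.

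\smallskip
For (iii), fix $y\in\Spec(F_1)$ and put $\eta=1/(16d_2)$. For $\beta>0$ let
\[
\phi=yx_1+\beta\psi,\qquad\psi=\frac{x_1^{1/2-\eta}x_2^{1/4}}{1-2\eta}-x_1^{1/2}.
\]
This defines an admissible phase $f_\beta$. With $u=x_1/n_2^4$ we have
\[
\psi=n_2^2\,\vartheta(u),\qquad\vartheta(u)=\frac{u^{1/2-\eta}}{1-2\eta}-u^{1/2},\qquad x_1\partial_1\psi=\tfrac12x_1^{1/2}(u^{-\eta}-1).
\]
The only critical point of $\vartheta$ is $u=1$. It is non-degenerate, and $\vartheta(1)>0$. Choose $W_1\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, and split the series using $W_1(u)$ and $1-W_1(u)$. All estimates below are locally uniform in $\beta$.

The part with $1-W_1$ is entire. To see this, split it smoothly into dyadic pieces on which $x_1\asymp r\asymp R$ or $x_2\asymp r\asymp R$. In the first case $\partial_1\phi=y+O(R^{-1/4})$ and $|x_1\partial_1\psi|\asymp x_1^{1/2}(1+u^{-\eta})$. In the second case $W_1(u)=0$ for large $R$, and $R^{-3/4}\ll\partial_2\phi\ll R^{-1/4}$. In both cases Lemmas \ref{sum} and \ref{parts}, applied in the large variable, show that the piece is negligible.

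In the part with $W_1$, apply Lemma \ref{sum} to the sum over $n_1$, with $R=n_2^4$. We get
\[
\bF(\bs;f_\beta)=E(\bs,\beta)+\sum_{n\geq1}c_n(\bs,\beta)\,e(-\beta\vartheta(1)n^2),
\]
where $E$ is continuous on $\CC^2\times(0,\infty)$ and entire in $\bs$, and
\[
c_n=a_2(n)n^{4(1-z_1)-s_2}\int W_1(u)u^{-z_1}b_y(n^4u)\,e\big(-\beta n^2(\vartheta(u)-\vartheta(1))\big)\,du .
\]
Put $\mu=4(\rho_{F_1}-z_1)-s_2-1$. Lemma \ref{stat} gives, with a constant $C\ne0$,
\[
c_n=a_2(n)n^\mu\big(C\beta^{-1/2}+o(1)\big),\qquad\partial_\beta^kc_n\ll|a_2(n)n^\mu|.
\]
The second bound holds because $(\vartheta(u)-\vartheta(1))^k$ vanishes to order $2k$ at $u=1$. By partial integration, $\int\bF(\bs;f_\beta)\varphi(\beta)d\beta$ is entire for every test function $\varphi$.

Suppose that the twist is meromorphic on $\CC^2$ for a non-meagre set of $\beta$. Lemma \ref{baire} gives an interval $J$ and a point $\bs$ with $\Re\mu>1$ at which this integral is $O(\|\varphi\|_1)$ for $\varphi\in C_c^\infty(J)$. Take $\varphi(\beta)=\chi(\beta)e(\beta\vartheta(1)n^2)$, with a fixed non-zero $\chi\ge0$ supported in $J$. The term of index $m\ne n$ contributes $O(m^{O(1)}(m+n)^{-A})$. Hence $\int\chi c_n\,d\beta\ll1$, and so $a_2(n)\ll1/n$. This contradicts \eqref{abs}. Thus (iii) holds with $f=f_\beta$ for all $\beta$ outside a meagre set. \qed

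\section{Proof of Theorem \ref{T3}}

Let $P=\{\nu:\kappa_\nu>0\}$. To prove (i), mark the variables in $P$ by $'$ and the others by $''$. Put
\[
\mathcal T(\xi)=\sum_{\bn'}\frac{a(\bn')}{\bn'^{\bs'}}\exp(-\xi\bn'^{\bk'}),\qquad G(w)=\Gamma(w)\prod_{\nu\in P}F_\nu(s_\nu+\kappa_\nu w),
\]
with $\mathcal T(\xi)=e^{-\xi}$ if $P$ is empty. On $\CC_1^N$ we have
\begin{equation}\label{split}
\bF(\bs;\alpha\bn^{\bk})=\sum_{\bn''}\frac{a(\bn'')}{\bn''^{\bs''}}\,\mathcal T(2\pi i\alpha\bn''^{\bk''}),
\end{equation}
and each term is meromorphic on $\CC^N$ by Corollary \ref{C1}.

For $F\in\Sel$ and $\sigma\le-1$ one has $F(s)\ll C^{|\sigma|}(1+|s|)^{d_F(|\sigma|+1/2)}$; see \cite[Remark 5]{KP16}. For $w=-K-\frac12+it$ with $K\in\mathbb N$, the recurrence for $\Gamma$ gives $\Gamma(w)\ll e^{-\pi|t|/2}/\max(K!,|t|^K)$. Since $\wt(\bk)\le1$, it follows that for $\bs$ in a compact set and large $K$
\[
G(w)\ll B^K|w|^{O(1)}e^{-\pi|t|/2},\qquad\operatorname{res}_{w=-K}G(w)\ll B^KK^{O(1)}.
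\]
Here $B$ does not depend on the compact set. Shifting the Mellin integral for $\mathcal T$ to the left, we obtain
\[
\mathcal T(\xi)=\sum\operatorname{res}\,G(w)\xi^{-w}\qquad(\bs\in\CC_1^N).
\]
This holds first for $0<\xi<1/B$. By analytic continuation and continuity it then holds for $\Re\xi\ge0$, $0<|\xi|<1/B$. The possible poles are $w=0,-1,\dots$ and $w=(1-s_\nu)/\kappa_\nu$ for $\nu\in P$. They lie in $\Re w\le0$, and we may take $\bs$ so that they are distinct.

All but finitely many $\bn''$ satisfy $2\pi\alpha\bn''^{\bk''}\le1/(2B)$. Let $\mathcal D(\bs'')$ be the Dirichlet series restricted to these $\bn''$. It differs from $\prod_{\nu\notin P}F_\nu(s_\nu)$ by a Dirichlet polynomial. The corresponding part of \eqref{split} is the sum of the residues of
\[
G(w)(2\pi i\alpha)^{-w}\mathcal D(\bs''+\bk''w)
\]
at the points listed above. Each residue is meromorphic in $\bs\in\CC^N$. On any compact set, the residue at $-K$ is holomorphic and $O(2^{-K}K^{O(1)})$ for large $K$. This proves (i).

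\smallskip
We turn to (ii) and (iii). For $I\subset P$ put
\[
\beta=1-\sum_{\nu\in I}d_\nu\kappa_\nu,\qquad\kappa_\nu^*=\begin{cases}-\kappa_\nu&(\nu\in I),\\ \kappa_\nu&(\nu\notin I).\end{cases}
\]
We shall prove that $\mathcal M(\bk)$ is meagre if one of the following holds for some $I\subset P$ and $j\in P$:

(A) $\beta=0$ and $j\notin I$;

(B) $0<\beta/\kappa_j^*<1$;

(C) $\beta=\kappa_j^*$, and $\kappa_\nu^*/\beta>0$ for some $\nu\ne j$.

\noindent
Part (iii) is case (B) with $I=P$ or $I=\emptyset$. For (ii), add the elements of $P$ to $I$ one at a time. This yields $I$ and $j\in P\setminus I$ with $\tau=\beta/\kappa_j\in[0,d_j)$. Replacing $I$ by $I\cup\{j\}$ changes $\beta/\kappa_j^*$ from $\tau$ to $d_j-\tau$. As $d_j\le2$, we obtain (A) or (B) unless $d_j=2$ and $\tau=1$. In that case both sets satisfy $\beta=\kappa_j^*$, with opposite signs of $\beta$. Since $N\ge2$, one of them satisfies (C).

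Assume, then, that (A), (B) or (C) holds and that $\mathcal M(\bk)$ is not meagre. Put $\Phi(\bs,u)=\bF(\bs;e^u\bn^{\bk})$. Let $\varphi\in C_c^\infty(\RR)$ and $c>0$. Termwise integration gives a series for $\Phi_\varphi$ that converges when $\Re s_\nu+c\kappa_\nu>1$ for all $\nu$, and in that region
\begin{equation}\label{MB}
\Phi_\varphi(\bs)=\frac1{2\pi i}\int_{(c)}\Gamma(w)(2\pi i)^{-w}\prod_{\nu=1}^NF_\nu(s_\nu+\kappa_\nu w)\Big(\int\varphi(u)e^{-wu}du\Big)dw .
\end{equation}
The union of these regions over $c>0$ is a convex domain $\Omega\supset\CC_1^N$.

In the rest of this section, put $z_\nu=1-s_\nu-3\kappa_\nu$ for $\nu\in I$ and $z_\nu=s_\nu+3\kappa_\nu$ for $\nu\notin I$. Let $U$ be the part of $\Omega$ where
\[
1<\Re z_j<\tfrac32,\qquad\Re z_\nu>1+3|\kappa_\nu/\kappa_j|\quad(\nu\ne j).
\]
This set is non-empty: choose first the $s_\nu$ with $\nu\in P$, then a large $c$, and then the remaining $s_\nu$ with large real parts. Let $U'$ and $J$ be given by Lemma \ref{baire}. Fix $\chi\in C_c^\infty(J)$ and $u_0\in J$ with $\chi\ge0$ and $\chi(u_0)>0$, and write $\chi(u)=\int\hat\chi(\tau)e^{i\tau u}d\tau$.

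For $\bs\in U'$, take $\varphi(u)=\chi(u)e^{(3+it)u}$ in \eqref{MB} and move the line to $\Re w=3$. The residues are bounded in $t$. Applying the functional equations of the $F_\nu$ with $\nu\in I$, we find
\begin{equation}\label{bounded}
\sum_{\bn}c(\bn)\int\Theta(t+\tau)e^{-i(t+\tau)L(\bn)}\hat\chi(\tau)\,d\tau\ll1 .
\end{equation}
Here $L(\bn)=\sum\kappa_\nu^*\log n_\nu$ and $c(\bn)=\prod c_\nu(n_\nu)$, where $c_\nu(n)=a_\nu(n)n^{-z_\nu}$, with $a_\nu$ conjugated if $\nu\in I$. Moreover
\[
\Theta(t)=\Gamma(3+it)(2\pi i)^{-3-it}\prod_{\nu\in I}\gamma_{F_\nu}(s_\nu+\kappa_\nu(3+it)).
\]

The series $\sum c(\bn)$ converges absolutely, and $\Theta$ is polynomially bounded. As $t\to+\infty$, Stirling's formula gives
\[
|\Theta(t)|\gg t^{5/2},\qquad\frac{\Theta'}{\Theta}(t)=i(\beta\log t+C)+\frac{E}t+O(t^{-2}),
\]
where $E=E(\bs)$, and $C$ is real and independent of $\bs$. So for $|\tau|\le t^{1/4}$ we have
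\[
\frac{\Theta(t+\tau)}{\Theta(t)}=e^{i\tau(\beta\log t+C)}\Big(1+\frac{E\tau+i\beta\tau^2/2}t+O\Big(\frac{1+\tau^4}{t^2}\Big)\Big).
\]
Larger $|\tau|$ contribute $O(t^{-A})$ to \eqref{bounded}. With $\chi_1=-iE\chi'-i\beta\chi''/2$ we obtain
\begin{equation}\label{key}
\sum_{\bn}c(\bn)e^{-itL(\bn)}\big(\chi+t^{-1}\chi_1\big)\big(\beta\log t+C-L(\bn)\big)=O(t^{-2}).
\end{equation}

In case (A), the almost periodic function $\sum c(\bn)\chi(C-L(\bn))e^{-itL(\bn)}$ tends to $0$, so it vanishes identically. Put $t=0$ and let $\bs$ vary in $U'$. Uniqueness for Dirichlet series gives $\chi(C-L(\bn))=0$ whenever $a(\bn)\neq0$. But the $\kappa_\nu^*$ take both signs, so by \eqref{gaps} these values $L(\bn)$ are dense in $\RR$. This is a contradiction.

In cases (B) and (C) we fix $z_j$ and use P\'olya's device of peaks. By \eqref{abs}, $|c_j(X)|X^2\to\infty$ along some sequence of integers $X$. Let $n_0=n_0(X)$ maximize $|c_j(n)|\min(n/X,X/n)^2$. Then
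\begin{equation}\label{peak}
|c_j(n_0)|n_0^2\to\infty,\qquad|c_j(n)|\le|c_j(n_0)|\max(n/n_0,n_0/n)^2\quad(n\ge1).
\end{equation}
In particular $n_0\to\infty$. Write $\bn=(n,\bm)$ with $n=n_j$, and $c(\bn)=c_j(n)c'(\bm)$. Fix $\bm_0$ with $c'(\bm_0)\ne0$, and define $T$ by
\[
\beta\log T+C-L(n_0,\bm_0)=u_0.
\]
Given $\eps\in(0,1)$, we may assume that $n_0\le\eps T$. In case (B) this holds for large $n_0$. In case (C) it holds if the coordinate of $\bm_0$ with $\kappa_\nu^*/\beta>0$ is chosen large enough.

Fix $W\in C_c^\infty(\frac12,2)$ with $W\ge0$ and $W(1)>0$. With $\lambda=L(n,\bm)-L(n_0,\bm_0)$, put
\[
V(\bm)=\sum_n\frac{c_j(n)}{c_j(n_0)}\int W(x)\chi(u_0+\beta\log x-\lambda)e^{-iTx\lambda}\,dx .
\]
The integral is $O((1+T|\lambda|)^{-2})$, and it vanishes unless $\lambda\ll1$. Let $M=\prod_{\nu\ne j}m_\nu^{|\kappa_\nu/\kappa_j|}$. The non-zero terms have $n_0/M\ll n\ll n_0M$, and their values of $\lambda$ are spaced $\gg1/(TM)$ apart. Hence $V(\bm)\ll M^3$ by \eqref{peak}.

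For $\bm=\bm_0$, the non-zero terms have $n\asymp n_0$ and $|\lambda|\gg|n-n_0|/n_0$. Therefore
\begin{equation}\label{diag}
V(\bm_0)=\int W(x)\chi(u_0+\beta\log x)\,dx+O(\eps^2),
\end{equation}
with an implied constant independent of $\bm_0$. The integral is positive.

Now put $t=Tx$ in \eqref{key}, multiply by $W(x)e^{itL(n_0,\bm_0)}/c_j(n_0)$, and integrate over $x$. The terms with $\chi_1$ give $O(1/T)$, by the argument used to bound $V$. The error term gives $o(1)$, by \eqref{peak}. Thus $\sum c'(\bm)V(\bm)\to0$.

The numbers $V(\bm)$ do not depend on the $z_\nu$ with $\nu\ne j$. Pass to a subsequence on which each of them has a limit $V_\infty(\bm)$. By dominated convergence, $\sum c'(\bm)V_\infty(\bm)=0$ for an open set of these $z_\nu$. Uniqueness for Dirichlet series gives $V_\infty(\bm_0)=0$; for $N=1$ this is immediate. For small $\eps$ this contradicts \eqref{diag}. \qed

\section{Proof of Theorem \ref{T4}}

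Let $k$ be a real even Schwartz function whose Fourier transform $\int k(x)e(-x\xi)dx$ is supported in $(-1,1)$ and equals $1$ near $0$. By Poisson's formula, $\sum_{n\in\mathbb Z}k(n-x)(n-x)^m$ equals $1$ for $m=0$ and vanishes for $m\ge1$. Put
\[
K(x,s)=\sum_{n\ge1}k(n-x)n^{-s}-x^{-s}\qquad(x>0).
\]
For bounded $\sigma$, the trivial estimate and Taylor's formula give
\begin{equation}\label{K}
K(x,s)\ll x^{-\sigma}\min\Big(1,\Big(\frac{1+|s|}x\Big)^A\Big)\qquad(x\ge1).
\end{equation}
Also $K(x,s)+x^{-s}\ll1$ for $x\le1$.

We work in the real Hilbert space with norm $\|l\|^2=\int_0^\infty l(x)^2dx/x$. For $\sigma<1$ set $G_l(s)=\int_0^\infty l(x)K(x,s)dx$. This is holomorphic, and by Cauchy's inequality
\begin{equation}\label{Gpoint}
G_l(s)\ll\|l\|(1+|s|)^{1-\sigma},
\end{equation}
locally uniformly in $\sigma<1$. We claim that
\begin{equation}\label{Gmean}
\int_{-T}^T|G_l(it)|^2dt\ll T^{5/2}\|l\|^2\qquad(T\ge1).
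\end{equation}

Let $X=T^{5/4}$. By \eqref{K}, the range $x>X$ contributes $O(\|l\|)$ to $G_l(it)$. The rest is
\[
\sum_{n\ge1}c_nn^{-it}-\int_0^Xl(x)x^{-it}dx,\qquad c_n=\int_0^Xl(x)k(n-x)dx.
\]
By Plancherel's theorem, the second term contributes $O(X^2\|l\|^2)$ to \eqref{Gmean}. We have $c_n^2\ll\int_0^Xl(x)^2|k(n-x)|dx$. So by the mean value theorem of Montgomery and Vaughan \cite{MV}, the first term contributes
\[
\ll\sum_n(T+n)c_n^2\ll\int_0^X(T+x)l(x)^2dx\ll X^2\|l\|^2.
\]
This proves \eqref{Gmean}.

Now let
\[
\gamma(s)=Q^{1-2s}\,\frac{\Gamma(\frac32(1-s)+1)}{\Gamma(\frac32s+1)} .
\]
This is holomorphic for $\sigma<5/3$. It satisfies $\gamma(s)\gamma(1-s)=1$ and $\gamma(1+it)\ll Q^{-1}(1+|t|)^{-3/2}$. Consider the equation in $L^2(dt)$
\begin{equation}\label{fix}
\int_0^\infty l(x)x^{-1-it}dx=\gamma(1+it)\big(1+G_l(-it)\big).
\end{equation}
The right side is conjugated when $t$ changes sign, so it is the transform of a real function. By \eqref{Gmean} and Plancherel's theorem, \eqref{fix} has the form $l=l_0+\mathcal Bl$, where $l_0$ and the linear operator $\mathcal B$ have norm $O(1/Q)$. For large $Q$ there is therefore a solution with $\|l\|\ll1/Q$. Fix it, put $G=1+G_l$, and define
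\[
F_1(s)=1+\sum_{n\ge1}n^{-s}\int_0^\infty l(x)k(n-x)\,dx.
\]
Cauchy's inequality gives $\sum a_1(n)^2/n<\infty$, so the series converges absolutely for $\sigma>1$. Also $a_1(1)=1+O(1/Q)\ne0$.

Put $L_+(s)=\int_1^\infty l(x)x^{-s}dx$ for $\sigma>1$, and $L_-(s)=\int_0^1l(x)x^{-s}dx$ for $\sigma<1$. By \eqref{K}, the function
\[
E(s)=1+\int_0^1l(x)\big(K(x,s)+x^{-s}\big)dx+\int_1^\infty l(x)K(x,s)dx
\]
is entire and has polynomial growth in vertical strips. We have $F_1=E+L_+$ and $G=E-L_-$. The functions $L_\pm$ have $L^2$ boundary values on $\sigma=1$, and by \eqref{fix} their sum is $\gamma(s)G(1-s)$. Morera's theorem now continues $F_1$ across this line, with
\begin{equation}\label{afe}
F_1(s)=G(s)+\gamma(s)G(1-s)\qquad(0<\sigma<1).
\end{equation}
Hence $F_1(s)=\gamma(s)F_1(1-s)$, and $F_1$ is entire.

For $\sigma\ge1/4$ we have $F_1(s)\ll(1+|s|)^{O(1)}(1+|\sigma-1|^{-1/2})$, and averaging over small discs removes the last factor. With the functional equation, this shows that $F_1$ has finite order. So $F_1\in\Sel$, and its degree is $3$.

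\smallskip
It remains to treat the twist. Split it smoothly into dyadic boxes $n_\nu\asymp X_\nu$, and let
\[
X=\max\big(X_1,X_2^{1/d_2},\dots,X_N^{1/d_N}\big).
\]
It suffices to show that each box contributes $O(X^{-A})$. By hypothesis, the size $T=\prod X_\nu^{\kappa_\nu}$ of the phase is $O(X^{1-\eps})$ for a fixed $\eps>0$. If $X=X_\nu^{1/d_\nu}$ with $\nu\ge2$, the bound follows from Lemma \ref{sum} with $y=0$, since $F_\nu$ is entire.

Otherwise $X=X_1$ and $X^{\kappa_1}\ll T\ll X^{1-\eps}$. Fix the other variables. Apart from a factor $X^{O(1)}$, the sum over $n_1$ is
\[
\sum_na_1(n)h(n)=\frac1{2\pi i}\int_{(1/2)}F_1(w)\tilde h(w)\,dw,\qquad h(x)=g(x/X)\,e\big(-T'(x/X)^{\kappa_1}\big),
\]
where $T'\asymp T$ and $g$ lies in a bounded subset of $C_c^\infty(0,\infty)$. In vertical strips we have $\tilde h(w)\ll X^{\Re w}$. Unless $|\Im w|\asymp T$, Lemma \ref{parts} gives an extra factor $(T+|w|)^{-A}$.

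Insert \eqref{afe} and use \eqref{Gpoint}. Moving the term $G(w)$ to $\Re w=-c$ gives $O(X^{-c}T^{c+2})$. Move the term $\gamma(w)G(1-w)$ to a line $\Re w=c$ free of poles. There it is $O(|w|^{3/2-2c})$, so it gives $O(X^cT^{5/2-2c})$. The finitely many real poles crossed contribute $O(X^{-A})$. Since $\kappa_1>1/2$ and $c$ is arbitrary, both terms are $O(X^{-A})$. \qed

\end{document}
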